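\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\F}{\mathcal F}
\newcommand{\Lin}{\mathcal L}
\newcommand{\Hil}{\mathcal H}
\newcommand{\Hol}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\mean}[1]{\langle #1\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short existence proof for overhanging and touching waves\\ with constant vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorems of Hur and Wheeler that periodic gravity waves on deep water with constant vorticity can overhang and can touch themselves around a bubble of air. In Levi-Civita's variables, weak gravity perturbs the equation $\Lambda\tau=\lambda\sinh\tau$, where $\Lambda$ is the Dirichlet-to-Neumann operator of the disk. The potential in the linearization about Crapper's solution is, up to a constant, a sum of two Poisson kernels. Invertibility follows from two explicit eigenfunctions and division by a Blaschke product.
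\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns steady periodic waves on a two dimensional ideal fluid of infinite depth and constant vorticity, with gravity and no surface tension. Computations \cite{SS,TP,DH} indicated that waves with constant vorticity may be \emph{overhanging}, so that the surface is not a graph, and even \emph{touching}, so that the surface closes up over the trough. The global bifurcation theory of Constantin, Strauss and V\u{a}rv\u{a}ruc\u{a} \cite{CSV} allows for both possibilities, and Hur and Wheeler \cite{HW} proved that both occur. Our purpose is to give a simpler proof of their two theorems.

The profiles of Crapper's capillary waves \cite{Crapper} also solve the constant vorticity problem when gravity vanishes \cite{HVB,HW:exact}. Hur and Wheeler perturb these solutions by the implicit function theorem, as was done for capillary-gravity waves in \cite{AAW,CEG}, and we keep that strategy. Later work includes overhanging solitary waves, obtained by gluing \cite{DDMW}, and curves of solutions joining laminar flows to touching waves. Such curves are due to Gon\c{c}alves for weak gravity (see the account in \cite[Section~1.4]{CH2}) and to Cadiot and Haziot \cite{CH}, with computer assistance, for gravity of order one in finite depth.

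The main work in \cite{HW} is to invert the linearized operator. This involves evaluating a commutator by residues, finding the index of a generalized Riemann--Hilbert operator by a Schauder estimate and a homotopy, and analyzing a complex ODE with two unknown constants at three singular points. None of these steps is needed here. We differentiate the boundary condition once and take $\tau=\log|z_\alpha|$ as the unknown, where $z$ is the conformal parametrization of the surface. For zero gravity the result is $\Lambda\tau=\lambda\sinh\tau$. Its linearization can be read off, and is inverted in Lemma~\ref{lem:invertible}. The same variables give quick proofs of the facts which \cite{HW} takes from other papers: that solutions of the reformulated problem are water waves, and that some of them touch. We use no earlier result on water waves.

Several ingredients are borrowed. For zero gravity, combining the two boundary conditions into one holomorphic extension property is the approach of Crowdy \cite{Crowdy}. Crowdy and Tanveer used it to explain why vortical and capillary flows share their free surfaces; see \cite{KTC}. The equation $\Lambda\tau=\lambda\sinh\tau$ is the classical one for capillary waves, and Lemma~\ref{lem:equation} may be viewed as a version of this correspondence that includes gravity. The nondegeneracy of Crapper's capillary waves goes back to Okamoto and Sh\={o}ji (see \cite{OS}), who used recurrences for Fourier coefficients. Our argument by a Blaschke product is instead suggested by the spectral theory of the Benjamin--Ono equation \cite{GK,Sun}, and a related operator occurs for half-harmonic maps \cite{LS}. The touching wave is found by a continuity argument, as in \cite{CEG,HW}.

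Section~\ref{sec:prelim} states the problem and the theorems, Section~\ref{sec:reformulation} derives the equation for $\tau$, and Section~\ref{sec:proof} completes the proofs. Section~\ref{sec:extensions} records two by-products.

\section{Preliminaries and the statement of the results}\label{sec:prelim}

\subsection{Stream function formulation}

We use the dimensionless variables of \cite{HW}, in which the wave number and the wave speed equal one. In the frame of the wave, the fluid fills a domain $D$ of the $z=x+iy$ plane below a free surface $S$, and its velocity is $(\psi_y,-\psi_x)$. Given the vorticity $\Omega$, the gravity $G$ and the Bernoulli constant $B$, the problem is
\begin{equation}\label{eqn:stream}
\begin{aligned}
&\nabla^2\psi=-\Omega &&\text{in $D$},\\
&\psi=0,\quad \tfrac12|\nabla\psi|^2+Gy=B\qquad &&\text{on $S$},\\
&\nabla\psi-(0,-\Omega y-1)\to(0,0)\qquad &&\text{as $y\to-\infty$}.
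\end{aligned}
\end{equation}
We require that $S=\{z(\alpha):\alpha\in\R\}$ and that
\begin{equation}\label{eqn:symm}
z(\alpha+2\pi)=z(\alpha)+2\pi,\qquad z(-\alpha)=-\overline{z(\alpha)},\qquad
\psi(-x,y)=\psi(x,y)=\psi(x+2\pi,y).
\end{equation}
Where $S$ touches itself, the boundary conditions are imposed from each side.

\subsection{Exact solution for zero gravity}

For $0<A<1/\sqrt3$, let
\begin{equation}\label{def:exact}
z(\alpha;A)=\alpha-\frac{4iAe^{-i\alpha}}{1+Ae^{-i\alpha}},\qquad
\Omega(A)=\frac{1-A^2}{1-3A^2},\qquad
B(A)=\frac12\left(\frac{1+A^2}{1-3A^2}\right)^2.
\end{equation}
These are the zero-gravity solutions of \cite{HW:exact}, which we verify in Section~\ref{sec:exact}. The trough is at $\alpha=0$ and the crest at $\alpha=\pi$. The profile starts to overhang at $A=\sqrt2-1$. It touches itself at the number $A_{\max}\in(0,1)$ defined by
\begin{equation}\label{def:Amax}
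\frac12\left(A_{\max}+\frac1{A_{\max}}\right)=\max_{0\le\alpha\le\pi}\left(\frac{2\sin\alpha}{\alpha}-\cos\alpha\right),
\end{equation}
and is nonphysical for larger $A$. Numerically $A_{\max}\approx0.45467$. What we need of these facts, including $\sqrt2-1<A_{\max}<1/2$, is checked in Section~\ref{sec:proof}.

\subsection{Statement of the results}

The following are Theorems 1 and 2 of \cite{HW}.

\begin{theorem}[Overhanging waves]\label{thm:overhang}
Let $\sqrt2-1<A<A_{\max}$. If $|G|$ is small enough, then \eqref{eqn:stream}--\eqref{eqn:symm} with $\Omega=\Omega(A)$ and $B=B(A)$ has a solution whose surface has no self-intersections and is not the graph of a function of $x$.
\end{theorem}

\begin{theorem}[Touching waves]\label{thm:touching}
If $|G|$ is small enough, then \eqref{eqn:stream}--\eqref{eqn:symm} has a solution whose surface meets itself at exactly one point in each period. The contact is tangential, lies on the trough line, and encloses a bubble of air. Here $\Omega=\Omega(A)$ and $B=B(A)$, where $A\to A_{\max}$ as $G\to0$.
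\end{theorem}

\section{Reformulation}\label{sec:reformulation}

Let $\T=\R/2\pi\Z$, and write $\mean f$ for the mean of $f$ over $\T$. Fix $a\in(0,1)$, and let $X$ and $Y$ be the spaces of real even functions in $C^{2+a}(\T)$ and $C^{1+a}(\T)$, respectively. The Hilbert transform $\Hil e^{in\alpha}=-i\operatorname{sgn}(n)e^{in\alpha}$ exchanges even and odd functions. By Privalov's theorem it is bounded on $C^{k+a}(\T)$ for every integer $k\ge0$. We put $\Lambda=\Hil\partial_\alpha$, so that $\Lambda e^{in\alpha}=|n|e^{in\alpha}$.

Let $\Hol$ be the real algebra of functions in $C^a(\T;\C)$ with Fourier series
\[
f=\sum_{n\ge0}f_n\zeta^n,\qquad f_n\in\R,\qquad \zeta=e^{-i\alpha}.
\]
Such a function extends holomorphically to $|\zeta|<1$, and hence to $\beta<0$ through $\zeta=e^{-i(\alpha+i\beta)}$. Its value at $\zeta=0$ is $\mean f$, so the functions of mean zero form an ideal $\Hol_0$. Comparing Fourier series, we see that for real $u,v\in C^a(\T)$, with $u$ even and $v$ odd,
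\begin{equation}\label{eqn:conjugate}
u+iv\in\Hol_0\quad\Longleftrightarrow\quad u=\Hil v,
\end{equation}
and that
\begin{equation}\label{eqn:DN}
\Lambda\Re f=\Re(\zeta f_\zeta)\qquad\text{for $f\in\Hol\cap C^{1+a}$}.
\end{equation}

\subsection{Reformulation via conformal mapping}

Our unknowns are a function $\tau\in X$ and the height $y_0\in\R$ of the trough. They determine
\begin{equation}\label{def:z}
\theta=-\Hil\tau,\qquad z(\alpha)=iy_0+\int_0^\alpha e^{\tau+i\theta}\,d\alpha'.
\end{equation}
Thus $\theta$ is the inclination of the surface, $x$ is odd, and $y$ is even and periodic. Since $\tau+i\theta\in\Hol$, the map $z$ extends holomorphically to $\beta<0$, with nonvanishing derivative $z_\alpha=e^{\tau+i\theta}$ up to the boundary. If $\mean\tau=0$, then $z_\alpha-1\in\Hol_0$, and so $z-(\alpha+i\beta)$ is bounded and $2\pi$ periodic.

As in \cite{CSV}, a monotone profile can meet itself only on a line of symmetry. The following version allows contact. Its proof is the Noshiro--Warschawski argument for univalence.

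\begin{lemma}\label{lem:injective}
Suppose that $\mean\tau=0$ and that
\begin{equation}\label{eqn:shape}
0<\theta(\alpha)<\pi\quad\text{and}\quad 0\le x(\alpha)<\pi\qquad\text{for $0<\alpha<\pi$}.
\end{equation}
Then $z$ maps $\{\beta<0\}$ conformally onto a domain $D$ with boundary $S=z(\R)$. Up to periodicity, the only self-intersections of $S$ are $z(\alpha_*)=z(-\alpha_*)$, where $\alpha_*\in(0,\pi)$ and $x(\alpha_*)=0$.
\end{lemma}

\begin{proof}
Let $\Sigma=\{0<\alpha<\pi,\ \beta<0\}$. On its vertical sides $\zeta$ is real, so $\theta=0$ there, and $x$ equals $0$ on the left side and $\pi$ on the right. By the maximum principle, the bounded harmonic functions $\theta$ and $x$ take values in $(0,\pi)$ throughout $\Sigma$.

For distinct $p,p'\in\overline\Sigma$, the quotient $(z(p)-z(p'))/(p-p')$ is the average of $e^{\tau+i\theta}$ over the segment joining them. It is positive if the segment lies in a vertical side, and has positive imaginary part otherwise. Hence $z$ is injective on $\overline\Sigma$.

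By symmetry, each closed half-strip $n\pi\le\alpha\le(n+1)\pi$, $\beta\le0$, is mapped injectively into $n\pi\le x\le(n+1)\pi$. Two distinct points with the same image therefore lie in adjacent half-strips, off their common side $\alpha=n\pi$, and are both sent to the line $x=n\pi$. This leaves only the pairs in the statement. In particular, $z$ is injective for $\beta<0$, and the open set $D$ is disjoint from $S$. Since $z-(\alpha+i\beta)$ is bounded, $\overline D=D\cup S$.
\end{proof}

By \eqref{eqn:stream}, the velocity on $S$ should be tangential with magnitude $\sqrt{2B-2Gy}$, while $\psi_y+i\psi_x+\Omega y$ should be holomorphic in $D$. Assuming $B-Gy>0$ on $\T$, we therefore define
\begin{equation}\label{def:V}
q=\sqrt{2B-2Gy}\quad\text{and}\quad V=qe^{-i\theta}-\Omega y\qquad\text{on $\T$}.
\end{equation}

\begin{lemma}\label{lem:stream}
In the setting of Lemma~\ref{lem:injective}, suppose that $V\in\Hol$ and $\mean V=1$. Then \eqref{eqn:stream}--\eqref{eqn:symm} has a solution in $D$.
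\end{lemma}

\begin{proof}
Regard $V$ as a holomorphic function of $z$ in the simply connected domain $D$, and put $\psi=-\frac12\Omega y^2-\Im\int V\,dz$. Then $\nabla^2\psi=-\Omega$ and
\[
\psi_y+i\psi_x=-\Omega y-V.
\]
Since $V\to1$ as $y\to-\infty$, the condition at infinity holds. On $S$ we have $\nabla\psi=q(\sin\theta,-\cos\theta)$, which is normal to $S$ and has length $q$. Hence the Bernoulli condition holds and $\psi$ is constant on $S$, and we normalize this constant to zero. Finally, $\psi_y$ is even in $x$, $\psi_x$ is odd, and both are periodic. Together with $\psi=0$ on $S$, this gives \eqref{eqn:symm}.
\end{proof}

\subsection{Reformulation as an equation for \texorpdfstring{$\tau$}{tau}}

The system that we shall solve is
\begin{subequations}\label{eqn:system}
\begin{align}
q\Lambda\tau-\Omega\sinh\tau+e^{-\tau}\Hil(e^\tau q_\alpha)&=0,\label{eqn:tau}\\
\mean{q\cos\theta-\Omega y}-1&=0.\label{eqn:mean}
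\end{align}
\end{subequations}
The condition $\mean\tau=0$ need not be imposed separately.

\begin{lemma}\label{lem:equation}
Let $\Omega\ne0$. Then \eqref{eqn:system} holds if and only if $V\in\Hol$, $\mean V=1$ and $\mean\tau=0$.
\end{lemma}

\begin{proof}
Since $q\sin\theta$ is odd, $\mean V$ is real, and \eqref{eqn:mean} says that $\mean V=1$. Next we differentiate $V$. Using $\theta_\alpha=-\Lambda\tau$ and $iy_\alpha=ie^\tau\sin\theta=\sinh(\tau+i\theta)-e^{-i\theta}\sinh\tau$, we obtain
\begin{equation}\label{eqn:identity}
iV_\alpha+\Omega\sinh(\tau+i\theta)=e^{-i\theta}\big(\Omega\sinh\tau-q\Lambda\tau+iq_\alpha\big).
\end{equation}
Multiplying by the invertible element $e^{\tau+i\theta}$ of $\Hol$ and applying \eqref{eqn:conjugate}, we see that the right side lies in $\Hol_0$ exactly when \eqref{eqn:tau} holds. The left side has mean $\Omega\sinh\mean\tau$. It lies in $\Hol$ exactly when $V$ does, because $\sinh(\tau+i\theta)\in\Hol$ and $i\partial_\alpha\zeta^n=n\zeta^n$. Thus \eqref{eqn:tau} is equivalent to $V\in\Hol$ and $\mean\tau=0$.
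\end{proof}

\subsection{The exact solution revisited}\label{sec:exact}

From now on $\Omega=\Omega(A)$ and $B=B(A)$. When $G=0$, the speed $q=(1+A^2)/(1-3A^2)$ is constant, and the left side of \eqref{eqn:tau} reduces to
\begin{equation}\label{eqn:sinh}
q(\Lambda\tau-\lambda\sinh\tau),\qquad\text{where}\quad\lambda=\frac\Omega q=\frac{1-A^2}{1+A^2}\in(0,1).
\end{equation}
Let
\begin{equation}\label{def:h}
h=\frac{1-A\zeta}{1+A\zeta},\qquad\text{so that}\quad 2\zeta h_\zeta=h^2-1.
\end{equation}
The profile in \eqref{def:exact} is $z=\alpha+2i(h-1)$, whence $z_\alpha=h^2$. It thus has the form \eqref{def:z}, with $\tau_A+i\theta_A=2\log h$ and trough height $y_A=-4A/(1+A)$.

The Poisson kernels of the points $\zeta=\pm A$ are
\begin{equation}\label{def:P}
P_\pm=\frac{1-A^2}{|1\mp A\zeta|^2}=\Re\big(h^{\mp1}\big)=\frac\lambda2\big(1+e^{\mp\tau_A}\big),
\end{equation}
where the last equality follows from $|1-A\zeta|^2+|1+A\zeta|^2=2(1+A^2)$. By \eqref{eqn:DN} and \eqref{def:h},
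\[
\Lambda\tau_A=\Re(h-1/h)=P_--P_+=\lambda\sinh\tau_A,
\]
which is \eqref{eqn:tau}. Moreover $\mean y=2\mean{\Re h-1}=0$, and Parseval's identity applied to $h^{\pm1}=1+2\sum_{n\ge1}(\mp A\zeta)^n$ gives
\[
\mean{\cos\theta_A}=\mean{\overline h/h}=1+4\sum_{n\ge1}(-A^2)^n=\frac{1-3A^2}{1+A^2}=\frac1q,
\]
which is \eqref{eqn:mean}. Hence $(\tau_A,y_A)$ solves \eqref{eqn:system} for $G=0$.

\section{Proof of Theorems~\ref{thm:overhang} and \ref{thm:touching}}\label{sec:proof}

Let $\F(\tau,y_0;G,A)\in Y\times\R$ be the pair of left sides in \eqref{eqn:system}. It is defined on the open subset of $X\times\R^3$ where $0<A<1/\sqrt3$ and $B(A)-Gy>0$. It is real analytic, being composed of bounded linear maps and of products, exponentials and positive square roots in H\"older algebras.

\begin{theorem}\label{thm:IFT}
Let $0<A_0<1/\sqrt3$. For $(G,A)$ near $(0,A_0)$, the system \eqref{eqn:system} has exactly one solution $(\tau,y_0)$ in a fixed small neighborhood of $(\tau_{A_0},y_{A_0})$ in $X\times\R$. This solution is real analytic in $(G,A)$ and equals $(\tau_A,y_A)$ when $G=0$.
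\end{theorem}

By \eqref{eqn:sinh}, the derivative of $\F$ with respect to $(\tau,y_0)$ at $(\tau_A,y_A;0,A)$ is triangular:
\begin{equation}\label{eqn:derivative}
(\phi,s)\mapsto\big(q\Lin\phi,\ \ell(\phi)-\Omega s\big).
\end{equation}
Here $\ell$ is a bounded linear functional and, by \eqref{def:P},
\[
\Lin=\Lambda-\lambda\cosh\tau_A=\Lambda+\lambda-P_+-P_-.
\]

\begin{lemma}\label{lem:invertible}
The operator $\Lin\colon X\to Y$ is invertible.
\end{lemma}

\begin{proof}
The operator $\Lambda=\Hil\partial_\alpha$ annihilates constants and is an isomorphism between the subspaces of $X$ and $Y$ of mean zero. Since $\Lin-\Lambda\colon X\to Y$ is compact, $\Lin$ is Fredholm of index zero. It remains to prove injectivity.

By \eqref{eqn:DN}, \eqref{def:h} and \eqref{def:P},
\[
\Lambda P_-=\tfrac12\Re(h^2-1)=(\Re h)^2-\tfrac12(|h|^2+1)=P_-^2-P_-/\lambda.
\]
(This is the equation of Benjamin's periodic wave \cite{Benjamin}.) Replacing $A$ by $-A$ gives the same identity for $P_+$. Hence $\Lin P_\pm=(\lambda-1/\lambda)P_\pm-P_+P_-$. Since $P_+P_-=\frac\lambda2(P_++P_-)$ by \eqref{def:P}, we find
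\begin{equation}\label{eqn:eigen}
\Lin(P_++P_-)=-\frac1\lambda(P_++P_-),\qquad
\Lin(P_+-P_-)=\Big(\lambda-\frac1\lambda\Big)(P_+-P_-).
\end{equation}

Suppose that $\Lin\phi=0$, and write $\phi=\Re f$ with $f=\phi-i\Hil\phi\in\Hol\cap C^{2+a}$. The operator $\Lin$ is symmetric in $L^2(\T)$ and both eigenvalues in \eqref{eqn:eigen} are nonzero, so $\phi$ is orthogonal to $P_+$ and $P_-$. As $f$ is real for real $\zeta$, Poisson's formula gives $f(\pm A)=\mean{P_\pm\phi}=0$. Therefore
\[
f=bg,\qquad\text{where}\quad b=\frac{\zeta-A}{1-A\zeta}\cdot\frac{\zeta+A}{1+A\zeta}
\quad\text{and}\quad g=\sum_{n\ge0}g_n\zeta^n\in\Hol\cap C^{2+a}.
\]
Logarithmic differentiation shows that $\zeta b_\zeta=(P_++P_-)b$ on $|\zeta|=1$. Thus, by \eqref{eqn:DN}, the Poisson kernels in $\Lin$ cancel:
\begin{equation}\label{eqn:intertwine}
\Lin\Re(bg)=\Re\big(b\,(\zeta g_\zeta+\lambda g)\big).
\end{equation}
An element of $\Hol$ whose real part vanishes on $\T$ is zero. Hence $(n+\lambda)g_n=0$ for all $n\ge0$, and $\phi=0$.
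\end{proof}

Since $q$ and $\Omega$ are nonzero, \eqref{eqn:derivative} is invertible, and the analytic implicit function theorem yields Theorem~\ref{thm:IFT}. By Lemma~\ref{lem:equation}, all of the resulting solutions satisfy $\mean\tau=0$, $V\in\Hol$ and $\mean V=1$.

We turn to their shape. Define
\[
m(G,A)=\min_{0\le\alpha\le\pi}\frac{x(\alpha)}\alpha,
\]
which is continuous because $x(\alpha)/\alpha=\int_0^1x_\alpha(t\alpha)\,dt$. For $G=0$, the formula $h=(1-A^2+2iA\sin\alpha)/|1+A\zeta|^2$ gives
\begin{equation}\label{eqn:explicit}
\theta_A=2\arctan\frac{2A\sin\alpha}{1-A^2},\qquad
x=\alpha-\frac{2\sin\alpha}{\frac12(A+1/A)+\cos\alpha}.
\end{equation}
Comparing the second formula with \eqref{def:Amax}, we see that
\begin{equation}\label{eqn:sign}
\text{$m(0,A)$ has the sign of $A_{\max}-A$.}
\end{equation}
The first formula shows that $\max\theta_A>\pi/2$ exactly when $A>\sqrt2-1$. In particular, $x$ is strictly increasing when $A=\sqrt2-1$, so that $A_{\max}>\sqrt2-1$. Taking $\alpha=\pi/2$ in \eqref{def:Amax} and noting that $4/\pi>5/4$, we also get $A_{\max}<1/2$.

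Now let $\sqrt2-1<A_0\le A_{\max}$. For $(G,A)$ near $(0,A_0)$, the solution in Theorem~\ref{thm:IFT} has the following properties.
\begin{enumerate}
\item[(i)] We have $0<\theta<\pi$ and $x<\pi$ on $(0,\pi)$.
\item[(ii)] The function $x_\alpha=e^\tau\cos\theta$ has exactly two zeros $\alpha_1<\alpha_2$ in $[0,\pi]$. It is negative on $(\alpha_1,\alpha_2)$ and positive on $[0,\alpha_1)\cup(\alpha_2,\pi]$.
\end{enumerate}
Indeed, at $(0,A_0)$ both follow from \eqref{eqn:explicit}, and all zeros of $\theta$, $\pi-x$ and $\cos\theta$ in $[0,\pi]$ are simple. These three functions vary continuously in $C^1$, and $\theta(0)=\theta(\pi)=\pi-x(\pi)=0$ for every solution. Hence (i) and (ii) persist.

By (i), whenever $m(G,A)\ge0$ the condition \eqref{eqn:shape} holds, and Lemmas~\ref{lem:injective} and \ref{lem:stream} provide a solution of \eqref{eqn:stream}--\eqref{eqn:symm}.

\begin{proof}[Proof of Theorem~\ref{thm:overhang}]
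Take $A_0=A$. By \eqref{eqn:sign}, $m(G,A)>0$ for small $|G|$. We thus have a solution with $x>0$ on $(0,\pi)$, and by Lemma~\ref{lem:injective} its surface has no self-intersections. By (ii), $x$ takes the same value at two different parameters $\alpha$, so the surface is not a graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:touching}]
Take $A_0=A_{\max}$, and let $\eta>0$ be small. By \eqref{eqn:sign},
\[
m(G,A_{\max}-\eta)>0>m(G,A_{\max}+\eta)
\]
for small $|G|$. Hence $m(G,A)=0$ for some $A$ with $|A-A_{\max}|<\eta$, and we obtain a solution. Since $\eta$ is arbitrary, $A$ can be chosen to tend to $A_{\max}$ as $G\to0$.

The quotient $x(\alpha)/\alpha$ equals $e^{\tau(0)}$ at $0$ and equals $1$ at $\pi$, so $x(\alpha_*)=0$ for some $\alpha_*\in(0,\pi)$. Any such point is a local minimum of $x$, so $\alpha_*=\alpha_2$ by (ii). By Lemma~\ref{lem:injective}, $z(\alpha_*)=z(-\alpha_*)$ is the only self-intersection in a period. It lies on the trough line $x=0$, and both arcs have vertical tangents there because $x_\alpha(\pm\alpha_*)=0$. Finally, $z([-\alpha_*,\alpha_*])$ is a Jordan curve. The domain $D$ is connected, unbounded and disjoint from this curve, so the interior of the curve is a bubble of air.
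\end{proof}

\section{Extensions}\label{sec:extensions}

\paragraph{Local uniqueness.}
Our reformulation loses no solutions near the exact ones. Let $z$ be a symmetric map, injective or not, such that $z-(\alpha+i\beta)$ is holomorphic in $|\zeta|<1$ and is $C^{3+a}$ close to its counterpart in \eqref{def:exact}. Then $z_\alpha$ has no zeros, so $z$ has the form \eqref{def:z}, with $\mean\tau=0$ and with $(\tau,y_0)$ close to $(\tau_A,y_A)$.

Suppose that \eqref{eqn:stream}, pulled back by $z$, is solved by $\psi=-\frac12\Omega y^2-y-f$ with $f$ bounded and harmonic. The function $f$ is determined by its boundary values and depends continuously on $z$. Hence $\psi_\beta<0$ on $\beta=0$, as for the exact solution, and the boundary conditions give $\psi_y+i\psi_x=-qe^{-i\theta}$. It follows that $V=1+(f_\beta+if_\alpha)/z_\alpha$ lies in $\Hol$ and has mean one, so \eqref{eqn:system} holds by Lemma~\ref{lem:equation}. Thus Theorem~\ref{thm:IFT} also recovers the analytic dependence and local uniqueness in \cite[Theorem~3]{HW}, for $0<A_0<1/\sqrt3$ in place of $0<A_0<1/2$.

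\paragraph{The spectrum.}
By \eqref{eqn:intertwine}, $\Re(b\zeta^n)$ is an eigenfunction of $\Lin$ with eigenvalue $n+\lambda$ for each $n\ge0$. The factorization $f=bg$ shows that these functions span a dense subspace of the even functions orthogonal to $P_\pm$. Together with \eqref{eqn:eigen}, this shows that the spectrum of $\Lin$ on even functions consists of the simple eigenvalues
\[
-\frac1\lambda,\qquad\lambda-\frac1\lambda,\qquad\lambda,\quad\lambda+1,\quad\lambda+2,\quad\dots.
\]
Exactly two are negative. The second equals $-4A^2/(1-A^4)$, and tends to zero as the waves approach the flat surface.

\end{document}
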